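\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}

\title{A Short Proof that Tree-Child Networks are Encoded by\\ Reticulate-Edge-Deleted Subnetworks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A phylogenetic network is tree-child if each non-leaf node has a child that is not a reticulation, and its level is the largest number of reticulations in a biconnected component. Murakami, van Iersel, Janssen, Jones and Moulton proved that a binary tree-child network of level $k\geq 2$ is determined by the subnetworks that arise when one reticulation edge is deleted from each biconnected component with $k$ reticulations. Here, we give a short and self-contained proof of this theorem. It needs no blob trees and no distances between leaves, and it does not use the value of $k$. The same argument shows that any binary tree-child network with at least two reticulations is determined by the subnetworks with a single reticulation edge deleted. It also reconstructs a network on $n$ leaves from its $m$ subnetworks in $O(mn^2)$ time.
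\end{abstract}

\section{Introduction}

Phylogenetic networks describe evolutionary histories in which lineages can merge as well as split. One way to infer such a network is to assemble it from simpler pieces. This can only succeed if the pieces \emph{encode} the network, that is, if no other network under consideration has the same pieces. General networks are not encoded even by their restrictions to all proper subsets of the leaves~\cite{huber}, so attention has turned to restricted classes. For instance, the \emph{tree-child} networks of Cardona et al.~\cite{cardona} are encoded by their restrictions to three leaves~\cite{trinets}.

Murakami et al.~\cite{murakami} considered pieces that keep all of the leaves but lose some reticulations. A \emph{maximum lower-level subnetwork (MLLS)} of a level-$k$ network arises by deleting one reticulation edge from each biconnected component (blob) with $k$ reticulations. Their main theorem says that, for $k\geq2$, binary level-$k$ tree-child networks are encoded by their MLLSs. The proof first recovers the tree of blobs and locates the level-$k$ blobs in it. It then sorts pairs of leaves into eight shapes by means of up-down distances, and analyses how each shape can change in an MLLS. Finally, it repairs one blob in one MLLS and copies the repaired blob into all of the others. To our knowledge, no other proof has appeared.

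In this paper, we prove the theorem (Theorem~\ref{thm:mlls}) by a direct induction that rests on two observations. The first is that, since each blob loses at most one edge, the parent of a leaf in an MLLS is its original parent or a parent of that node. This replaces the analysis of shapes and distances. The second is that no blob ever has to be repaired or copied. We simply keep the MLLSs from which one particular edge is missing and discard the rest, and what remains is an instance of the same problem for a smaller network. To make this precise, we allow edges to be deleted from any suitable groups of reticulations (Theorem~\ref{thm:deck}), and the level then plays no further part.

The plan of recognizing a cherry or a reticulated cherry from the data, reducing it, and applying induction is not new. We take it from Bordewich and Semple~\cite{bordewich}. It also underlies~\cite{murakami} and the work on orchard networks in~\cite{erdos,janssen}. Our recognition criterion (Lemma~\ref{lem:recognize}) is a coarser form of~\cite[Table~1]{murakami}, with a different proof, and Lemma~\ref{lem:three} has a counterpart in~\cite[Section~5]{murakami}. The words \emph{card} and \emph{deck} come from graph reconstruction; see~\cite{leafrec} for decks of unrooted networks. The proof of the main theorem relies on none of these results.

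The paper is organized as follows. Section~\ref{sec:prelim} contains the definitions and two standard lemmas. In Section~\ref{sec:pairs} we show how to recognize cherries and reticulated cherries, and in Section~\ref{sec:main} we carry out the induction. Section~\ref{sec:alg} turns the proof into an algorithm, and Section~\ref{sec:conclusion} closes with some remarks.

\section{Preliminaries and Definitions}\label{sec:prelim}

\begin{definition}
A \emph{network} on a non-empty finite set $X$ is a finite directed acyclic graph without parallel edges whose nodes are
\begin{enumerate}
\item a single \emph{root}, with indegree 0 and outdegree 1;
\item \emph{leaves}, with indegree 1 and outdegree 0, labelled bijectively by $X$;
\item \emph{tree nodes}, with indegree 1 and outdegree 2; and
\item \emph{reticulations}, with indegree 2 and outdegree 1.
\end{enumerate}
It is \emph{tree-child} if each non-leaf node has a child that is not a reticulation.
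\end{definition}

We identify networks that are isomorphic by a map preserving the leaf labels. An edge $(u,v)$ has \emph{tail} $u$ and \emph{head} $v$, and these are its \emph{ends}. It is a \emph{reticulation edge} if $v$ is a reticulation. Throughout, $N$ is a tree-child network on $X$, and $p_x$ is the parent of the leaf $x$ in $N$. As the root and the reticulations have only one child each, we have the following.

\begin{observation}\label{obs:tc}
The tail of a reticulation edge of $N$ is a tree node whose other child is not a reticulation. Hence a tree node is an end of at most one reticulation edge, and a reticulation is an end of exactly two.
\end{observation}

Cycles, adjacency and connectivity refer to the underlying undirected graph. A \emph{blob} is a maximal biconnected subgraph with at least three nodes, and the \emph{level} of $N$ is the largest number of reticulations in a blob. Every cycle lies in a blob. Distinct blobs share no edge, and so they share no node, since such a node would have degree at least four. The two edges entering a reticulation $r$ lie on a common cycle, because both parents of $r$ can be reached from the root without passing through $r$. In particular, they lie in the blob containing $r$.

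Let $F$ be a set of reticulation edges with distinct heads. By Observation~\ref{obs:tc}, no two of them share an end, so deleting $F$ leaves each of their ends with one parent and one child. We write $N\setminus F$ for the result of deleting $F$ and \emph{suppressing} these ends, where suppressing $v$ replaces the path $u\to v\to w$ by an edge $(u,w)$. The other nodes \emph{survive}, and they keep their indegree and outdegree. The next lemma is known~\cite{murakami,docker}.

\begin{lemma}\label{lem:delete}
The graph $N\setminus F$ is a tree-child network, and each of its reticulation edges is a reticulation edge of $N$.
\end{lemma}

\begin{proof}
If a reticulation survives, then neither of its incoming edges is in $F$, so both of its parents survive by Observation~\ref{obs:tc}. This gives the second statement. Two parallel edges of $N\setminus F$ would be reticulation edges, and so would all outgoing edges of a node that violates the tree-child property. Either configuration would therefore be present in $N$ already.
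\end{proof}

\begin{definition}
Suppose that $N$ has level $k\geq1$. An \emph{MLLS} of $N$ is a network $N\setminus F$, where $F$ consists of one reticulation edge from each blob with $k$ reticulations.
\end{definition}

In~\cite{murakami}, the deleted edges are required to be \emph{valid}, meaning that no cleaning up is needed beyond suppressing their ends. This is automatic by Lemma~\ref{lem:delete}, so the two definitions agree.

A pair $(x,y)$ of distinct leaves is a \emph{cherry} of $N$ if $p_x=p_y$, and a \emph{reticulated cherry} if $(p_x,p_y)$ is a reticulation edge. We \emph{reduce} a cherry by deleting $x$ and $y$ and giving their parent the label $x$. We \emph{reduce} a reticulated cherry by passing to $N\setminus\{(p_x,p_y)\}$. In both cases the result, denoted $N(x,y)$, is a tree-child network with two fewer nodes. The reduction can be undone once we know which of the two types the pair had. For a cherry, turn the leaf $x$ into the parent of two new leaves $x$ and $y$. For a reticulated cherry, subdivide the edges entering $x$ and $y$, and add an edge from the first new node to the second.

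\begin{lemma}[\cite{bordewich}]\label{lem:exists}
Unless $N$ is a single edge, it has a cherry or a reticulated cherry.
\end{lemma}

\begin{proof}
The child of the root is a tree node, so we can choose a tree node with no other tree node below it. By the tree-child property, one of its children is a leaf $x$. The other is either a leaf $y$, or a reticulation whose child is a leaf $y$.
\end{proof}

We now introduce the setting in which the induction takes place.

\begin{definition}\label{def:marking}
A \emph{marking} of $N$ is a possibly empty collection $\cG$ of sets of reticulations, called \emph{groups}, such that
\begin{enumerate}
\item each group contains at least two reticulations; and
\item no blob meets two different groups.
\end{enumerate}
A \emph{selection} is a set $F$ formed by choosing, for each group, one edge whose head lies in that group. The networks $N\setminus F$, for all selections $F$, are the \emph{cards} of $(N,\cG)$, and the set of cards is its \emph{deck}.
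\end{definition}

If $N$ has level $k\geq2$ and the groups are the reticulation sets of the blobs with $k$ reticulations, then the cards are exactly the MLLSs. If $\cG$ is empty, then $N$ is the only card.

By the second condition, the groups are disjoint and a selection contains at most one edge of each blob. By the first, there are at least four edges to choose from for each group, which gives the following.

\begin{observation}\label{obs:avoid}
Any set of at most three reticulation edges is disjoint from some selection.
\end{observation}

\section{Leaf Pair Analysis}\label{sec:pairs}

In this section we fix a marking $\cG$ of $N$, and show that the deck determines the cherries and the reticulated cherries of $N$. We start with what can happen directly above a leaf.

\begin{lemma}\label{lem:parent}
Let $x$ be a leaf and let $M=N\setminus F$ be a card in which $p_x$ does not survive. Then the parent of $x$ in $M$ is a parent of $p_x$ in $N$, and it lies in the same blob of $N$ as $p_x$.
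\end{lemma}

\begin{proof}
Let $e\in F$ be the edge with end $p_x$, and let $B$ be the blob containing $e$. The three edges at $p_x$ are $e$, $(p_x,x)$ and an edge $(q,p_x)$, where $q$ is not an end of $e$. A cycle through $e$ cannot visit the leaf $x$, so it visits $q$, and hence $q$ lies in $B$. All edges of $F$ other than $e$ lie in other blobs, which share no node with $B$. Thus $q$ survives, and it is the parent of $x$ in $M$.
\end{proof}

\begin{lemma}\label{lem:three}
Let $(x,y)$ be a reticulated cherry of $N$. Let $e=(p_x,p_y)$ and $f=(g,p_y)$ be the edges entering $p_y$, let $h$ be the parent of $p_x$, and let $M=N\setminus F$ be a card.
\begin{enumerate}
\item[(a)] If $e,f\notin F$, then $(x,y)$ is a reticulated cherry of $M$.
\item[(b)] If $f\in F$, then $(x,y)$ is a cherry of $M$.
\item[(c)] If $e\in F$, then $(x,y)$ is not a reticulated cherry of $M$, and it is a cherry of $M$ if and only if $g=h$.
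\end{enumerate}
\end{lemma}

\begin{proof}
By Observation~\ref{obs:tc}, $e$ and $f$ are the only reticulation edges with an end in $\{p_x,p_y\}$. So in (a), both $p_x$ and $p_y$ survive. In (b), $p_x$ survives and $p_y$ is suppressed, which makes $y$ a child of $p_x$. In (c), Lemma~\ref{lem:parent} shows that the parents of $x$ and $y$ in $M$ are $h$ and $g$ respectively, and $g$ is a tree node.
\end{proof}

\begin{lemma}\label{lem:recognize}
A pair $(x,y)$ of distinct leaves is a cherry of $N$ if and only if
\begin{enumerate}
\item[(C)] it is a cherry of every card.
\end{enumerate}
It is a reticulated cherry of $N$ if and only if one of the following holds:
\begin{enumerate}
\item[(R1)] it is a reticulated cherry of every card;
\item[(R2)] it is a reticulated cherry of one card and a cherry of another.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show necessity. The common parent of a cherry is not an end of any reticulation edge, so it survives in every card. Now let $(x,y)$ be a reticulated cherry, with $e$ and $f$ as in Lemma~\ref{lem:three}. If $p_y$ is in no group, that lemma gives (R1). Otherwise, some selection avoids both $e$ and $f$ and another contains $f$, and the lemma gives (R2).

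For sufficiency, suppose first that (C) or (R1) holds, so that the parent of $x$ is a tree node in every card. If $p_x$ were a reticulation, it would survive in some card by Observation~\ref{obs:avoid}. So $p_x$ is a tree node, and at most three reticulation edges have an end in $\{p_x,p_y\}$. By Observation~\ref{obs:avoid} again, there is a card in which both $p_x$ and $p_y$ survive. Under (C), it follows that $p_x=p_y$. Under (R1), it follows that $(p_x,p_y)$ is a reticulation edge of this card, and hence of $N$ by Lemma~\ref{lem:delete}.

Suppose now that (R2) holds, with $(x,y)$ a cherry of the card $M$ and a reticulated cherry of the card $M'$. We claim that
\begin{equation}\label{eq:close}
\text{$p_x$ and $p_y$ are equal or adjacent in $N$.}\tag{$*$}
\end{equation}
Let $a$ be the common parent of $x$ and $y$ in $M$. If one of $p_x,p_y$ survives in $M$, then it equals $a$, and the other is $a$ or a child of $a$ in $N$ by Lemma~\ref{lem:parent}. If neither survives, then by the same lemma both lie in the blob containing $a$, so both are ends of the one edge deleted from that blob. This proves~\eqref{eq:close}.

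Next, let $u$ and $r$ be the parents of $x$ and $y$ in $M'$, respectively. By Lemma~\ref{lem:delete}, $(u,r)$ is a reticulation edge of $N$. By Lemma~\ref{lem:parent}, $p_x$ is $u$ or a child of $u$ in $N$, and $p_y$ is $r$ or the child of $r$ in $N$. We have $p_x\neq r$, because $r$ survives in $M'$ and is not the parent of $x$ there. Hence $p_x$ is a tree node by Observation~\ref{obs:tc}.

Suppose that $p_y\neq r$. Then $p_y$ is the child of a reticulation, so it is a tree node. It does not survive in $M'$, so it is the tail of a reticulation edge. The neighbours of $p_y$ are therefore $y$ and two reticulations. Neither the leaf $x$ nor the tree node $p_x$ is among them, which contradicts~\eqref{eq:close}. Thus $p_y$ is the reticulation $r$. It is adjacent to $p_x$ by~\eqref{eq:close}, and its only child is $y$, so $(p_x,p_y)$ is a reticulation edge of $N$.
\end{proof}

\section{Reconstructibility of Tree-Child Networks}\label{sec:main}

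It remains to show that a reduction of $N$ can be carried out on the deck. Given a deck $\cD$ and a pair $(x,y)$ of distinct leaves, define $\cD(x,y)$ by the first of the following rules that applies.
\begin{enumerate}
\item If (C) or (R1) holds, reduce $(x,y)$ in every card.
\item If there are cards in which $(x,y)$ is neither a cherry nor a reticulated cherry, keep only those cards.
\item Keep only the cards in which $(x,y)$ is a cherry.
\end{enumerate}
These rules refer to $\cD$ and $(x,y)$ alone, and not to the network or its marking.

\begin{lemma}\label{lem:reduce}
Let $\cD$ be the deck of $(N,\cG)$, and let $(x,y)$ be a cherry or a reticulated cherry of $N$. Then $N(x,y)$ has a marking whose deck is $\cD(x,y)$.
\end{lemma}

\begin{proof}
Obtain $\cG^-$ from $\cG$ by removing the group containing $p_y$, if there is one. The reticulations in the remaining groups are still present in $N(x,y)$, with the same incoming edges. Each blob of $N(x,y)$, with any suppressed nodes put back, is a biconnected subgraph of $N$, and so lies in one blob of $N$. Hence $\cG^-$ is a marking of $N(x,y)$.

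Suppose first that $p_y$ is in no group, as is always the case for a cherry. Then $\cG$ and $\cG^-$ have the same selections $F$, and no edge of a selection has an end in $\{p_x,p_y\}$. So Rule~1 applies, and $(N\setminus F)(x,y)=N(x,y)\setminus F$ for every selection $F$, as required.

Now suppose that $p_y$ is in a group, and use the notation of Lemma~\ref{lem:three}. Condition (R2) holds, as in the proof of Lemma~\ref{lem:recognize}, so Rule~1 does not apply. Since $N(x,y)=N\setminus\{e\}$, the cards of $(N(x,y),\cG^-)$ are precisely the cards $N\setminus F$ of $(N,\cG)$ with $e\in F$. If $g\neq h$, then by Lemma~\ref{lem:three}, Rule~2 applies and keeps exactly these cards. If $g=h$, then by the same lemma, Rule~3 applies and keeps the cards with $e\in F$ or $f\in F$. In this case $g$, $p_x$ and $p_y$ form a triangle, and deleting either $e$ or $f$ turns it into a single node with children $x$ and $y$. So exchanging $f$ for $e$ in a selection does not change the card, and the cards kept are again those with $e\in F$.
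\end{proof}

\begin{theorem}\label{thm:deck}
Let $N$ and $N'$ be tree-child networks on $X$ with markings $\cG$ and $\cG'$. If $(N,\cG)$ and $(N',\cG')$ have the same deck, then $N$ and $N'$ are isomorphic.
\end{theorem}

\begin{proof}
We use induction on the number of nodes of $N$. If $|X|=1$, then both networks are a single edge by Lemma~\ref{lem:exists}. Otherwise, that lemma gives a cherry or a reticulated cherry $(x,y)$ of $N$. By Lemma~\ref{lem:recognize}, applied to both networks and their common deck $\cD$, the pair $(x,y)$ has the same type in $N'$. By Lemma~\ref{lem:reduce}, each of $N(x,y)$ and $N'(x,y)$ has a marking with deck $\cD(x,y)$, so they are isomorphic by the induction hypothesis. Undoing the reduction in both gives an isomorphism between $N$ and $N'$.
\end{proof}

The main theorem of Murakami et al.\ is a special case. The two networks need not be assumed to have the same level.

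\begin{theorem}[\cite{murakami}]\label{thm:mlls}
Two tree-child networks on $X$, each of level at least $2$, are isomorphic if they have the same set of MLLSs.
\end{theorem}

\begin{proof}
In each network, take as groups the reticulation sets of the blobs with the largest number of reticulations. This is a marking whose deck is the set of MLLSs, so Theorem~\ref{thm:deck} applies.
\end{proof}

Taking a single group that contains all reticulations gives the corresponding result for the deletion of one edge. It includes level-1 networks, whatever the lengths of their cycles.

\begin{corollary}\label{cor:single}
Two tree-child networks on $X$, each with at least two reticulations, are isomorphic if they have the same set of subnetworks obtained by deleting a single reticulation edge.
\end{corollary}

One reticulation is not enough. The two tree-child networks on $\{x,y\}$ with one reticulation differ in which leaf lies below it, but deleting a reticulation edge from either gives the same tree.

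\section{Reconstruction Algorithm for Tree-Child Networks}\label{sec:alg}

The proof of Theorem~\ref{thm:deck} is constructive. The following algorithm takes as input the deck $\cD$ of a marked tree-child network, such as its set of MLLSs when the level is at least 2.

\medskip
\noindent\textbf{Algorithm} \textsc{Reconstruct}$(\cD)$
\begin{enumerate}
\item If the cards have only one leaf, return the single edge ending in that leaf.
\item Find a pair $(x,y)$ that satisfies (C), (R1) or (R2).
\item Let $N^-$ be the output of \textsc{Reconstruct}$(\cD(x,y))$.
\item In $N^-$, undo the reduction of $(x,y)$, as a cherry if (C) holds and as a reticulated cherry otherwise. Return the result.
\end{enumerate}

\begin{theorem}\label{thm:alg}
Let $\cD$ be the deck of a marked tree-child network $N$ on $X$. Then \textsc{Reconstruct}$(\cD)$ returns $N$ in $O(|\cD||X|^2)$ time.
\end{theorem}

\begin{proof}
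Correctness follows by induction from Lemmas~\ref{lem:exists}, \ref{lem:recognize} and~\ref{lem:reduce}. We store the deck as a list, whose length never increases. Isomorphic copies may arise in this list, but they do no harm, since every test asks only whether some card or every card has a given property.

A tree-child network on $X$ has at most $|X|-1$ reticulations~\cite{cardona}, and hence $O(|X|)$ nodes. Each call removes two nodes from the network being reconstructed, so there are $O(|X|)$ calls. In a given card, a leaf $x$ is the first entry of at most one cherry or reticulated cherry, which is found in constant time from the other child of the parent of $x$. We count the occurrences of both types in a table indexed by ordered pairs of leaves. The table is set up once in $O(|X|^2)$ time, and each call examines and resets only the entries it has changed. Thus finding $(x,y)$, computing $\cD(x,y)$ and undoing the reduction take $O(|\cD||X|)$ time per call.
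\end{proof}

For the MLLSs of a level-$k$ network, the bound stated in~\cite[Section~6]{murakami} is $O(|\cD||X|^3/k)$. As $k<|X|$, the bound in Theorem~\ref{thm:alg} is never worse.

\section{Conclusion and Outlook}\label{sec:conclusion}

We have shown that a tree-child network is determined by the deck of any of its markings, and that its encoding by MLLSs is a special case. Only two features of MLLSs are needed: each blob loses at most one edge, and each deleted edge is chosen from those entering a group of at least two reticulations. A group may consist of just two reticulations, so a deck of at most four cards can determine an arbitrarily large network. Murakami et al.\ obtain a related result, which we have not reproved here: three suitably chosen MLLSs suffice when the number of level-$k$ blobs is known.

They also conjecture that their theorem extends to all networks in which every reticulation edge is valid. Our argument does not settle this. In such a network a tree node may have two reticulations as children, so Observation~\ref{obs:tc} fails and there may be no cherry or reticulated cherry to reduce. It would be interesting to know whether the step of discarding cards can be combined with other reductions to handle these networks.

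\end{document}
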